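\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{stassump}{Standing assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gB}{\gamma^{\mathrm{Br}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oP}{o_{\mathbb{P}}}

\title{Buffers, variability and the throughput of long series of queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the throughput lost to blocking in a series of $N$ queues with general service times and large buffers, uniformly in $N$. If the service times have mean $1$ and variance $\sigma^2$ and the buffers have size $b$, the loss is $(c_N\sigma^2+o(1))/b$. The constants $c_N$ are universal and increase to a finite limit, which is strictly larger than the value $2$ given by the classical approximation. For long lines, no reallocation of work or of buffer space improves on this law. For arbitrary unbalanced lines we bound the error of the Brownian approximation independently of $N$, and we show that the throughput is essentially that of the worst short segment.
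\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A production line is a series of $N$ single-server stations separated by finite buffers. A station stops when the buffer before it is empty or when the buffer after it is full. The basic measure of performance is the \emph{cycle time} $\gamma$, the long-run time between two finished jobs, whose inverse is the throughput. Even if every station has mean service time $1$, randomness makes $\gamma$ larger than $1$. How much larger, and how much storage is needed to make up the difference, has been studied since Hunt \cite{Hunt}; see \cite{DG} for a survey.

Exact answers are available only for very short lines. For long ones, practice relies on simulation \cite{CMMT}, on fitted formulas \cite{Blu}, and on decomposition or aggregation methods \cite{DG,ELM}. These suggest that with service variance $\sigma^2$ and buffers of size $b$, the loss is a multiple of $\sigma^2/b$, and that the multiple levels off as the line grows. They come without error bounds. On the rigorous side, Martin \cite{Mar02} proved that the throughput stays bounded away from $0$ as $N\to\infty$ with $b$ fixed, and heavy traffic theory \cite{DD} describes the limit $b\to\infty$ with $N$ fixed. Neither gives the loss of a long line with large buffers. The difficulty is that a long line always contains stations having an exceptionally bad run, where the central limit theorem does not apply, and blocking passes their delays on to the others.

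In this paper we prove that
\[
\gamma=1+\frac{c_N\sigma^2+o(1)}{b}\qquad\text{as } b\to\infty,\quad\text{uniformly in }N,
\]
where $c_N$ does not depend on the service distribution. The limit $c_\infty$ of these constants lies strictly between $2$ and $3.46$. It is given by a variational formula, and we have no closed form for it. The law is a special case of a comparison between an arbitrary line and its Brownian model. To our knowledge this is the first approximation of the throughput whose error is proved to be $o(1/b)$ whatever the number of stations. It also solves the problem of allocating work and buffers in long lines to first order.

We need slightly more than a finite variance, namely the tail condition already used in \cite{Mar02}. It covers all the usual service distributions, including those that model breakdowns.

The proofs use the well-known description of queues in series by last-passage percolation \cite{GW,Mar02}. With unlimited buffers the paths are directed, and Brownian universality near the axis was established in \cite{GW,Mar04,BM,BS}. From \cite{Mar04} we take the plan of truncating the weights, decomposing them into Bernoulli layers and comparing with Gaussian weights. With finite buffers, paths may also go back, and they can visit the same station many times. The resulting Brownian optimization problem has appeared before in the study of the parabolic Anderson model \cite{CKM,CMS}.

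\section{Preliminaries and statement of the results}

\subsection{Notation}

\subsubsection*{Lines}
The stations are numbered $1,\dots,N$, with $N\ge2$. There are $b_i$ waiting places between stations $i$ and $i+1$, and we set $b:=\min_i b_i$. Unless stated otherwise, $b\ge1$. The first station never lacks work and the last one is never blocked. A served job that finds no room downstream stays at its station and blocks it.

Job $j$ needs a time $S(i,j)\ge0$ at station $i$. These times are independent and their law depends only on $i$. Let $m_i$ be its mean and $\sigma_i^2$ its variance. The time $D(i,j)$ at which job $j$ leaves station $i$ satisfies
\begin{equation}\label{eq:rec}
D(i,j)=\max\bigl\{D(i,j-1)+S(i,j),\ D(i-1,j)+S(i,j),\ D(i+1,j-b_i-1)\bigr\},
\end{equation}
where $D(i,j)=0$ if $j\le0$ or $i\notin\{1,\dots,N\}$. The \emph{cycle time} is
\[
\gamma:=\lim_{n\to\infty}\frac{D(N,n)}{n}.
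\]
This limit exists almost surely and is deterministic, by the subadditive ergodic theorem \cite{BCOQ}. By induction in \eqref{eq:rec}, $\gamma$ does not increase when a buffer is enlarged or an end station is removed. In particular $\gamma\ge\max_i m_i$.

A line is \emph{balanced} if all stations have the same service law and all buffers have the same size.

\subsubsection*{Tails}
\begin{stassump}
The unit of time is such that $\max_i m_i=1$. There is a nonincreasing function $F$ with
\[
\Pp\bigl(|S(i,1)-m_i|>x\bigr)\le F(x)\quad\text{for all $i$ and $x\ge0$},\qquad
0<\tau:=\int_0^\infty\sqrt{F(x)}\,dx<\infty .
\]
\end{stassump}

A uniform bound on some moment of order $p>2$ is enough. Since $x\sqrt{F(x)}\le\int_0^x\sqrt F$, we have
\begin{equation}\label{eq:var}
\sigma_i^2\le\int_0^\infty 2xF(x)\,dx\le\tau^2 .
\end{equation}
Our error terms are expressed through
\[
\tau(L):=\int_L^\infty\sqrt{F(x)}\,dx,\qquad
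\eps(b):=\inf_{L\ge1}\bigl(Lb^{-1/5}+\tau(L)\bigr).
\]
Clearly $\eps(b)\to0$ as $b\to\infty$. The letter $C$ denotes universal constants, and $K$ denotes constants that depend only on $\tau$. In particular, neither depends on $N$.

\subsubsection*{The Brownian model}
A \emph{route} $\pi$ on $[0,T]$ with $r$ moves consists of stations $i_0,\dots,i_r$ with $|i_k-i_{k-1}|=1$, and of times $0=t_0\le t_1\le\dots\le t_{r+1}=T$. The route is at station $i_k$ during $(t_k,t_{k+1}]$. Given independent standard Brownian motions $B_1,\dots,B_N$, set
\[
m(\pi):=\sum_{k=0}^r m_{i_k}(t_{k+1}-t_k),\qquad
W(\pi):=\sum_{k=0}^r\sigma_{i_k}\bigl(B_{i_k}(t_{k+1})-B_{i_k}(t_k)\bigr).
\]
Let $\beta(\pi)$ be the sum, over the $r$ moves, of the size of the buffer crossed. The \emph{score} of $\pi$ is $m(\pi)+W(\pi)-\frac12\beta(\pi)$, and the \emph{Brownian cycle time} is
\begin{equation}\label{eq:gB}
\gB:=\lim_{T\to\infty}\frac1T\sup_\pi\Bigl(m(\pi)+W(\pi)-\tfrac12\beta(\pi)\Bigr).
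\end{equation}
The supremum is subadditive in time. It is integrable, by Lemma~\ref{lem:chain}(a) below and Gaussian concentration. So the limit exists almost surely and in $L^1$. The definition makes sense for all real $m_i$, $\sigma_i$ and all real $b_i>0$. One may think of the optimal route as recording which station holds up the line at each moment.

Let $c_N$ be the value of \eqref{eq:gB} when $m_i=0$, $\sigma_i=1$ and $b_i=1$ for all $i$. This sequence is nondecreasing, and we write $c_\infty$ for its limit.

\subsection{Results}

The proofs of the results in this section are given in Section~\ref{sec:proofs}.

\subsubsection*{The size of the loss}
We begin with a bound that holds for all buffer sizes.

\begin{prop}[Order of the loss]\label{prop:order}
Both $\gamma$ and $\gB$ lie between $1$ and $1+C\tau^2/b$.
\end{prop}

For balanced lines, the next theorem identifies the coefficient of $1/b$.

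\begin{theorem}[Balanced lines]\label{thm:balanced}
A balanced line with $N$ stations, service variance $\sigma^2$ and buffers of size $b$ satisfies
\[
\Bigl|\gamma-1-\frac{c_N\sigma^2}{b}\Bigr|\le\frac{K\eps(b)}{b}.
\]
\end{theorem}

The right-hand side does not involve $N$. Hence the limits $N\to\infty$ and $b\to\infty$ can be taken in either order, or together at any relative speed, and $b(\gamma-1)$ always tends to $c_\infty\sigma^2$.

\begin{theorem}[The constant for long lines]\label{thm:const}
We have
\[
2<c_\infty\le\tfrac{11}{7}\log 9<3.46,\qquad
0\le c_\infty-c_N\le C\sqrt{\frac{\log N}{N}} .
\]
\end{theorem}

\subsubsection*{Comparison with the classical approximation}
A closed loop of $N$ exponential stations with unlimited buffers, carrying $b/2$ jobs per station, has cycle time exactly $1+2(N-1)/(Nb)$. The coefficient $2(N-1)/N$ is also the large-buffer limit of Blumenfeld's formula for the open line \cite{Blu}, and it is correct for $N=2$. Comparison with unlimited buffers, as in \cite{Sep}, corresponds to the inequality $c_\infty\ge2$. By Theorem~\ref{thm:const} the inequality is strict. So this approximation underestimates the loss of a long line by a fixed proportion, however large the buffers are.

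\subsubsection*{Unbalanced lines}
Theorem~\ref{thm:balanced} is a special case of the following statement. The stations may have different laws, they need not be close to balance, and the buffers need not have comparable sizes.

\begin{theorem}[Brownian approximation]\label{thm:brownian}
Every line satisfies
\[
|\gamma-\gB|\le\frac{K\eps(b)}{b}.
\]
\end{theorem}

The Brownian model of a long line is still of high dimension. Our last result reduces the dimension. Let $\gamma_{(k)}$ be the largest cycle time among the segments of $k$ consecutive stations, each segment being run as a line on its own.

\begin{theorem}[Locality]\label{thm:local}
For $2\le k\le N$,
\[
0\le\gamma-\gamma_{(k)}\le\frac1b\Bigl(C\tau^2\sqrt{\frac{\log k}{k}}+K\eps(b)\Bigr).
\]
\end{theorem}

Thus, once $b$ is large, $\gamma$ can be found to within $\delta/b$ by examining segments whose length depends only on $\delta$ and $\tau$. We do not claim that the exponents in these error terms are optimal.

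\section{Examples and applications}

\subsection{Exponential and heavy-tailed service times}
For two exponential stations of mean $1$, the state is a symmetric birth and death chain with $b+3$ states, and $\gamma=1+1/(b+2)$. Theorem~\ref{thm:balanced} then gives $c_2=1$. For exponential tails in general, taking $L$ of order $\log b$ gives $\eps(b)=O(b^{-1/5}\log b)$.

If the service times only have bounded moments of some order $p>2$, we may take $F(x)=\min(1,Ax^{-p})$ for a suitable $A$. The choice $L=b^{2/(5p)}$ then gives $\eps(b)=O(b^{-(p-2)/(5p)})$.

\subsection{Unreliable machines}
Suppose that each operation takes one unit of time, and that with probability $q$ the machine breaks down during the operation. The repair time $R$ is assumed to have a moment of order larger than $2$. The effective service time has mean $\mu=1+q\E R$ and variance $v=q\E R^2-q^2(\E R)^2$. After a change of time unit, Theorem~\ref{thm:balanced} shows that the throughput is
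\[
\frac1\mu\Bigl(1-\frac{c_Nv/\mu^2+o(1)}{b}\Bigr),\qquad\text{uniformly in }N.
\]
If $v>0$, the smallest buffer size that keeps lines of every length within a fraction $\delta$ of the ideal throughput $1/\mu$ is therefore asymptotic to $c_\infty v/(\mu^2\delta)$ as $\delta\to0$. Questions of this kind are studied under the name of lean buffering. For instance, \cite{ELM} gives exact formulas for two and three machines and an approximation for longer lines.

\subsection{Optimal allocation of work and storage}
Hillier and Boling \cite{HB} found that a short line can be improved by giving more work to its end stations. This is the ``bowl phenomenon''. Moving storage toward the middle can help as well; see \cite{HS}. We show that for long lines the two devices together gain nothing at first order.

Let $S\ge0$ have mean $1$ and variance $\sigma^2$, with $\int_0^\infty\Pp(S>x)^{1/2}dx<\infty$. A \emph{design} consists of workloads $w_i\ge0$ with $\sum_iw_i=N$, and of buffer sizes $b_i\ge0$ with $\sum_ib_i\le N\bar b$, where $\bar b$ is an integer. The service time at station $i$ has the law of $w_iS$. Let $\gamma^*(N,\bar b)$ be the infimum of the cycle time over all designs.

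\begin{cor}\label{cor:design}
As $N\to\infty$ and $\bar b\to\infty$, at any relative speed,
\[
\bar b\,\bigl(\gamma^*(N,\bar b)-1\bigr)\longrightarrow c_\infty\sigma^2 .
\]
\end{cor}

\begin{proof}
The balanced design gives the upper bound.

For the lower bound we use some properties of $\gB$ as a function of the parameters $(m_i,\sigma_i,b_i)$. It is a limit of expected suprema of linear functions, so it is convex and positively homogeneous. It is nondecreasing in each $m_i$ and nonincreasing in each $b_i$. It is even in each $\sigma_i$, and hence nondecreasing in $\sigma_i\ge0$.

Consider a design that is at least as good as the balanced one. By Proposition~\ref{prop:order}, $w_*:=\max_iw_i$ lies between $1$ and $1+O(1/\bar b)$. Fix $\delta>0$ and $k\ge2$. Add $\lceil\delta\bar b\rceil$ places to each buffer, which does not increase $\gamma$, and apply Theorem~\ref{thm:brownian} with $w_*$ as the unit of time. Up to an error $o(1/\bar b)$, the cycle time of the design is at least the value of $\gB$ at the parameters
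\[
\bigl(w_i,\ \sigma w_i,\ w_*(b_i+\lceil\delta\bar b\rceil)\bigr).
\]
This value is at least that of each of the $N-k+1$ segments of $k$ stations. By convexity, it is at least that of the $k$-station model whose parameters are averaged over these segments. Every averaged workload is at least
\[
\underline w:=\frac{N-(k-1)w_*}{N-k+1}=1-o(1/\bar b),
\]
and every averaged buffer is eventually at most $(1+2\delta)\bar b$. By monotonicity and Brownian scaling,
\[
\gamma\ge\underline w+\frac{c_k\sigma^2\underline w^2}{(1+2\delta)\bar b}-o(1/\bar b),
\]
uniformly over the designs considered. Finally let $\delta\to0$ and $k\to\infty$.
\end{proof}

\section{Proofs}\label{sec:proofs}

We use without comment the inequalities of Hoeffding, Bernstein, Efron--Stein and Slepian, Dudley's entropy bound, and Gaussian concentration; see \cite{BLM,LT}.

\subsection{Sums along chains}

A \emph{chain} with $r$ pieces in $[0,n]$ is a set
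\[
\Gamma=\bigcup_{k=1}^r\{i_k\}\times(s_k,t_k],\qquad
0\le s_1\le t_1\le s_2\le\dots\le t_r\le n,\qquad |i_{k+1}-i_k|\le1,
\]
given together with this representation. Pieces may be empty. The length of the chain is $|\Gamma|:=\sum_k(t_k-s_k)$. A route with $r$ moves is a chain with $r+1$ pieces, and $m(\Gamma)$ and $W(\Gamma)$ are defined as for routes. If $\Gamma$ and $\Gamma'$ have at most $r$ pieces, then $\Gamma\setminus\Gamma'$ is a chain with at most $3r$ pieces.

For an array $X=(X_{i,t})$ with $t\in\Z$, we write $X(\Gamma)$ for the sum of $X_{i,t}$ over $(i,t)\in\Gamma$. Whenever such a sum appears, the endpoints of $\Gamma$ are integers.

Let $\Gamma^h$ be obtained from $\Gamma$ by rounding all endpoints down to multiples of $h$. The symmetric difference $\Gamma\triangle\Gamma^h$ has length at most $2rh$. Given $i_1$, the number of possible $\Gamma^h$ is at most
\begin{equation}\label{eq:count}
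3^r\binom{\lfloor n/h\rfloor+2r}{2r}\le\exp\Bigl(Cr\log\Bigl(2+\frac n{rh}\Bigr)\Bigr).
\end{equation}

The next lemma is the reason why our bounds do not depend on $N$.

\begin{lem}\label{lem:chain}
The suprema below are over chains in $[0,n]$ with $r$ pieces and a given first station. The $X_{i,t}$ are independent.
\begin{itemize}
\item[(a)] If the $X_{i,t}$ are centered and $|X_{i,t}|\le L$, then for $0<\ell\le n$,
\[
\E\sup_{|\Gamma|\le\ell}|X(\Gamma)|\le CL\sqrt{r\ell\log(en/\ell)} .
\]
The same bound holds for $W$, with real endpoints, if $\sigma_i\le L$ for all $i$.
\item[(b)] If $\Pp(|X_{i,t}|>x)\le G(x)$ for all $i$, $t$ and $x\ge0$, then
\[
\E\sup_\Gamma|X(\Gamma)-\E X(\Gamma)|\le C\sqrt{rn}\int_0^\infty\sqrt{G(x)}\,dx .
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) The process $X(\Gamma)/L$, or $W(\Gamma)/L$, is sub-Gaussian for the distance $|\Gamma\triangle\Gamma'|^{1/2}$. The chains considered lie within distance $\sqrt\ell$ of the empty chain. Apply \eqref{eq:count} with $h=\delta^2/(2r)$, or with $h=\max(1,\lfloor\delta^2/(2r)\rfloor)$ for integer endpoints. The logarithm of the covering number at scale $\delta$ is then at most $Cr\log(2+n/\delta^2)$. Dudley's bound gives
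\[
CL\int_0^{\sqrt\ell}\sqrt{r\log(2+n/\delta^2)}\,d\delta\le CL\sqrt{r\ell\log(en/\ell)}.
\]

(b) We have $X_{i,t}=\int_0^\infty(\mathbf 1_{X_{i,t}>x}-\mathbf 1_{X_{i,t}<-x})\,dx$. So it suffices to consider independent indicators $\xi_{i,t}$ with means at most $p\in(0,1]$, and to prove that $\bar\xi:=\xi-\E\xi$ satisfies
\[
\E\sup_\Gamma|\bar\xi(\Gamma)|\le Ca,\qquad a:=\sqrt{prn}.
\]

Suppose first that $pn\le r$. Then $\E\xi(\Gamma)\le pn\le a$. Any $k$ sites of a chain have distinct times, and the successive displacements of their stations, starting from $i_1$, have absolute values summing to at most $r$. Hence for $k\ge a$,
\[
\Pp\bigl(\sup_\Gamma\xi(\Gamma)\ge k\bigr)\le\binom nk2^k\binom{r+k}{k}p^k
\le\Bigl(\frac{2e^2pn(r+k)}{k^2}\Bigr)^k\le\Bigl(\frac{30a}{k}\Bigr)^k .
\]
For $k>60a$ this is at most $30a\,2^{1-k}$. Summing over $k\ge1$ gives $\E\sup_\Gamma\xi(\Gamma)\le120a$.

Suppose now that $pn>r$. Let $h_0$ be the power of $2$ in $[1/p,2/p)$, let $h_j=2^jh_0$, and let $J\ge0$ be the first index with $h_J\ge n/r$. Then $h_J<2n/r$ and $2^J\le2pn/r$. Write $\Gamma_j=\Gamma^{h_j}$. The chain $\Gamma_j$ determines $\Gamma_{j+1}$, and by \eqref{eq:count} it takes at most $\exp(Cr(J-j+1))$ values.

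Consider any family of at most $e^H$ sums, with $H\ge1$, each having at most $\ell$ distinct terms $\pm\bar\xi_{i,t}$. By Bernstein's inequality, the expected maximum of their absolute values is at most $C(\sqrt{p\ell H}+H)$. This gives
\begin{align*}
\E\sup_\Gamma|\bar\xi(\Gamma_J)|&\le C(a+r),\\
\E\sup_\Gamma|\bar\xi(\Gamma_j)-\bar\xi(\Gamma_{j+1})|&\le Ca\sqrt{2^{j-J}(J-j+1)}+Cr(J-j+1),\qquad j<J.
\end{align*}
Finally, $\Gamma\triangle\Gamma_0$ is contained in a union $U$ of $2r$ intervals of length $h_0$ which is determined by $\Gamma_0$. Therefore
\[
|\bar\xi(\Gamma)-\bar\xi(\Gamma_0)|\le\xi(U)+\E\xi(U)\le|\bar\xi(U)|+8r,
\]
and the expected supremum of this is at most $Cr(J+1)$. The sum of all these terms is at most $Ca+Cr(J+1)^2$. This is at most $Ca$, because $(J+1)^2\le C2^{J/2}\le Ca/r$.
\end{proof}

From now on we index the service times by $t=i+j$. That is, we write $S_{i,t}:=S(i,t-i)$, and we extend this array independently to all $t\in\Z$. Let $Y_{i,t}:=S_{i,t}-m_i$. For $L\ge0$ we split
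\[
Y=Y'+Y'',
\]
where $Y'$ is the centered version of $\max(-L,\min(Y,L))$. Then $|Y'|\le2L$. The variable $Y''$ is the centered version of a variable whose tail is at most $F(L+x)$, so Lemma~\ref{lem:chain}(b) applies to it with the integral equal to $\tau(L)$.

We shall let $n\to\infty$ with the line and all other parameters fixed. The symbol $\oP(n)$ denotes a random variable which does not depend on the chain and which, divided by $n$, tends to $0$ in probability. The speed of this convergence may depend on the line, and plays no role.

\begin{lem}\label{lem:unif}
Fix $L\ge0$ and $u_0>0$. Simultaneously for all chains in $[0,n]$ with at most $un$ pieces and length at most $vn$, where $u\le u_0$ and $v\le1$,
\begin{align}
|Y(\Gamma)|&\le Cn\sqrt u\,\Bigl(L\sqrt{v\log(e/v)}+\tau(L)\Bigr)+\oP(n),\label{eq:Y}\\
|W(\Gamma)|&\le C\tau n\sqrt{uv\log(e/v)}+\oP(n).\label{eq:W}
\end{align}
For $v=1$, \eqref{eq:W} holds without the restriction $u\le u_0$.
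\end{lem}

\begin{proof}
Fix $u$, $v$ and the first station. Lemma~\ref{lem:chain} and \eqref{eq:var} bound the expectations of the suprema by the main terms. The variances of the suprema are at most $N\tau^2n=o(n^2)$, by the Efron--Stein inequality for $Y$ and by Gaussian concentration for $W$. So the bounds hold for any finite set of pairs $(u,v)$. The main terms, divided by $n$, are continuous and nondecreasing on $[0,u_0]\times[0,1]$. Using finer and finer grids gives the uniform statement.

For the last assertion, consider the supremum of $|W|$ over chains with $r$ pieces and a given first station. It exceeds its mean by $\tau\sqrt{rn}+n^{2/3}$ with probability at most $\exp(-r/2-n^{1/3}/(2\tau^2))$. Sum over $r$ and over the first station.
\end{proof}

\begin{lem}\label{lem:couple}
Fix $L\ge0$, $u>0$ and an integer $h\ge1$. The service times and the Brownian motions can be coupled so that, simultaneously for all chains in $[0,n]$ with at most $un$ pieces and with endpoints in $h\Z$,
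\[
|Y(\Gamma)-W(\Gamma)|\le Cn\sqrt u\,\bigl(Lh^{-1/4}+\tau(L)\bigr)+\oP(n).
\]
\end{lem}

\begin{proof}
Consider one cell $I=\{i\}\times(kh,(k+1)h]$, and let $s^2$ be the variance of $Y'_{i,t}$. By Skorokhod's embedding, $Y'(I)$ has the law of $\widetilde B(\Theta)$, where $\widetilde B$ is a Brownian motion. The stopping time $\Theta$ is a sum of $h$ independent terms, each with mean $s^2$ and second moment at most $CL^4$. The Burkholder--Davis--Gundy inequality gives
\[
\|\widetilde B(\Theta)-\widetilde B(hs^2)\|_4\le C\|\Theta-hs^2\|_2^{1/2}\le CLh^{1/4}.
\]
As in \eqref{eq:var}, we have $|\sigma_i-s|\le\|Y''_{i,t}\|_2\le\tau(L)$. So $Y'(I)$ can be coupled with the Gaussian variable $W(I)$ in such a way that
\[
\|Y'(I)-W(I)\|_4\le z:=C\bigl(Lh^{1/4}+\tau(L)\sqrt h\bigr).
\]
Do this independently in all cells. Then sample the service times and the Brownian motions in each cell from their conditional laws.

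The differences $Y'(I)-W(I)$ are independent and centered, with tails at most $\min(1,z^4/x^4)$. We apply Lemma~\ref{lem:chain}(b) to this array, which has $\lfloor n/h\rfloor$ time steps, and also to $Y''$. The expected supremum of $|Y(\Gamma)-W(\Gamma)|$, for a given first station, is then at most
\[
Cz\sqrt{un\cdot n/h}+C\tau(L)\sqrt{un\cdot n}.
\]
The Efron--Stein inequality, applied to the cells, shows again that the variance of the supremum is $O(n)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:order}}

In the coordinates $(i,t)$, the three terms of \eqref{eq:rec} correspond to three kinds of steps:
\begin{itemize}
\item a \emph{stay} $(i,t-1)\to(i,t)$, which collects $S_{i,t}$;
\item an \emph{up move} $(i-1,t-1)\to(i,t)$, which collects $S_{i,t}$;
\item a \emph{down move} $(i+1,t-b_i)\to(i,t)$, which collects nothing.
\end{itemize}
A \emph{path} is a sequence of such steps within the stations $1,\dots,N$, and its \emph{weight} is the total that it collects. Let $M_n$ be the largest weight of a path between times $0$ and $n$. Since stays can be added at both ends, we may assume that an optimal path starts at time $0$ and ends at time $n$.

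Unfolding \eqref{eq:rec} shows that $D(N,n)$ is the weight of a path between times $0$ and $n+N$. By induction in \eqref{eq:rec}, every path between times $N$ and $n$ has weight at most $D(N,n)$. By stationarity in $t$, it follows that $M_n/n\to\gamma$ in probability.

Take an optimal path. Let $r\le n$ be its number of moves, and let $\beta\ge br$ be the sum of the sizes of the buffers it crosses. The sites that it collects form a chain $\Gamma$ with $r+1$ pieces. The numbers of up and down crossings of a given buffer differ by at most $1$. So the time spent in down moves is
\begin{equation}\label{eq:idle}
n-|\Gamma|=\tfrac12\beta+O(1).
\end{equation}
By \eqref{eq:Y} with $L=0$,
\[
M_n=m(\Gamma)+Y(\Gamma)\le n-\tfrac12\beta-\bigl(|\Gamma|-m(\Gamma)\bigr)+C\tau\sqrt{n\beta/b}+\oP(n).
\]
Here $|\Gamma|-m(\Gamma)\ge0$. Maximizing over $\beta$ gives $\gamma\le1+C\tau^2/b$. Since $\gamma\ge1$, the same inequality shows that with probability tending to $1$,
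\begin{equation}\label{eq:apriori}
\beta\le\frac{C\tau^2n}{b},\qquad r\le\frac{C\tau^2n}{b^2},\qquad |\Gamma|-m(\Gamma)\le\frac{C\tau^2n}{b}.
\end{equation}

In the Brownian model, a route that stays at a station with $m_i=1$ shows that $\gB\ge1$. By the last assertion of Lemma~\ref{lem:unif}, every route $\pi$ on $[0,n]$ has score at most
\[
n-\tfrac12\beta(\pi)+C\tau\sqrt{n\beta(\pi)/b}+\oP(n).
\]
Hence $\gB\le1+C\tau^2/b$. Moreover, with probability tending to $1$, every route whose score is within $1$ of the supremum satisfies the first two bounds of \eqref{eq:apriori}. \qed

\subsection{Proofs of Theorems~\ref{thm:balanced} and~\ref{thm:brownian}}

For a balanced line, Brownian scaling gives $\gB=1+c_N\sigma^2/b$. So it is enough to prove Theorem~\ref{thm:brownian}. By Proposition~\ref{prop:order}, and since $\eps(b)\ge b^{-1/5}$, we may assume that $b$ is larger than a constant depending on $\tau$.

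Fix $L\ge1$ and set
\[
\eps:=Lb^{-1/5}+\tau(L),\qquad h:=\lceil b^{4/5}\rceil,\qquad \eta:=b^{-1/5}.
\]
We use the coupling of Lemma~\ref{lem:couple}, and let $n\to\infty$ along multiples of $h$. Call a quantity \emph{negligible} if its absolute value is at most $K\eps n/b+\oP(n)$.

\subsubsection*{Two preliminary estimates}
Call a chain \emph{light} if it has at most $Kn/b^2$ pieces and length at most $Knb^{-4/5}$. By Lemma~\ref{lem:unif}, a light chain satisfies
\[
|Y(\Gamma)|,\ |W(\Gamma)|\le\frac{Kn}{b}\bigl(Lb^{-2/5}\sqrt{\log b}+\tau(L)\bigr)+\oP(n).
\]
So these sums are negligible.

Next let $\pi$ be a route with at most $Kn/b^2$ moves, and let $\pi^h$ be its rounding. The chains $\pi\setminus\pi^h$ and $\pi^h\setminus\pi$ have length at most $Knb^{-6/5}$, so they are light. Using also $0\le m_i\le1$ and Lemma~\ref{lem:couple}, we see that the following are all negligible:
\begin{equation}\label{eq:round}
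m(\pi)-m(\pi^h),\quad Y(\pi)-Y(\pi^h),\quad Y(\pi^h)-W(\pi^h),\quad W(\pi^h)-W(\pi).
\end{equation}
The second one is used only when $\pi$ has integer times. Note also that $\beta(\pi^h)=\beta(\pi)$.

\subsubsection*{From paths to routes}
Take an optimal path satisfying \eqref{eq:apriori}, with collected chain $\Gamma$. Call station $i$ \emph{fast} if $m_i<1-\eta$, and \emph{slow} otherwise. Let $\Gamma_f$ be the part of $\Gamma$ on fast stations. By \eqref{eq:idle} and \eqref{eq:apriori},
\[
(n-|\Gamma|)+|\Gamma_f|\le\frac{Kn}{b\eta}=Knb^{-4/5}<n .
\]
In particular, $\Gamma$ has a piece on a slow station.

We build a route $\pi$ that visits the same stations as the path, in the same order. Each piece on a fast station is reduced to length zero. Each piece on a slow station is prolonged until the start of the next such piece. The first of them is also extended back to time $0$, and the last one up to time $n$.

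Then $\beta(\pi)=\beta$, and the chains $\pi\setminus\Gamma$ and $\Gamma\setminus\pi$ are light. The time added is spent at stations of mean at least $1-\eta$, while the time removed was spent at stations of mean less than $1-\eta$. Hence
\[
m(\pi)\ge m(\Gamma)+(1-\eta)(n-|\Gamma|)=m(\Gamma)+\tfrac12\beta-\tfrac12\eta\beta+O(1).
\]
The term $\eta\beta$ is negligible. Together with \eqref{eq:round}, this shows that up to negligible terms,
\[
M_n=m(\Gamma)+Y(\Gamma)\le m(\pi^h)+W(\pi^h)-\tfrac12\beta(\pi^h).
\]
Dividing by $n$ and letting $n\to\infty$ gives $\gamma\le\gB+K\eps/b$.

\subsubsection*{From routes to paths}
Take a route $\pi$ whose score is within $1$ of the supremum, and which satisfies the first two bounds of \eqref{eq:apriori}. Let $r$ be its number of moves.

We build a path that follows $\pi^h$. It starts at the same station and makes the same moves in the same order. It begins each move as soon as $\pi^h$ has made that move and its own previous move is finished. At all other times it stays. We stop it before the first step that would end after time $n$.

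Let $\Gamma'$ be the restriction of $\pi^h$ to the times at which the path is making a move or has been stopped. At all other times, the path collects the site occupied by $\pi^h$. Since service times are nonnegative,
\[
M_n\ge m(\pi^h)+Y(\pi^h)-m(\Gamma')-Y(\Gamma').
\]
The chain $\Gamma'$ has at most $C(r+1)$ pieces. As in \eqref{eq:idle},
\[
m(\Gamma')\le|\Gamma'|\le r+\tfrac12\beta(\pi)+O(1).
\]
So $\Gamma'$ is light, and both $r$ and $Y(\Gamma')$ are negligible. By \eqref{eq:round}, up to negligible terms,
\[
M_n\ge m(\pi)+W(\pi)-\tfrac12\beta(\pi).
\]
Hence $\gamma\ge\gB-K\eps/b$. Taking the infimum over $L$ completes the proof. \qed

\medskip
The proof of the inequality $\gamma\ge\gB-K\eps(b)/b$, for large $b$, used the normalization $\max_im_i=1$ only through the two facts that $m_i\le1$ and $\gB\ge1$. We need this remark in the next proof.

\subsection{Proof of Theorem~\ref{thm:local}}

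We first treat the Brownian model. Deducing a rate of convergence from concentration in blocks is a classical method in first-passage percolation \cite{Kes,Ale}.

\begin{lem}\label{lem:local}
Consider a Brownian model with $\max_im_i=0$, $0\le\sigma_i\le1$ and $b_i\ge1$. Let $g$ be its value \eqref{eq:gB}, and let $g_k$ be the largest value among its segments of $k$ stations, where $2\le k\le N$. Then
\[
g\le g_k+C\sqrt{(\log k)/k}.
\]
\end{lem}

\begin{proof}
Note that $g_k\ge0$. Let $V(x,y,r)$ be the best score of a route on $[0,T]$ from $x$ to $y$ with exactly $r$ moves, when such a route exists. The score of each route is Gaussian with variance at most $T$. Hence, for $\theta>0$,
\begin{equation}\label{eq:mgf}
\E e^{\theta V(x,y,r)}\le\exp\bigl(\theta\,\E V(x,y,r)+\theta^2T/2\bigr).
\end{equation}

Suppose that $r<k/2$. Then all these routes lie in one segment of $k$ stations, and so do their time reversals. By time reversal, $V(y,x,r)$ has the same law as $V(x,y,r)$. Travelling from $x$ to $y$ and back in successive blocks of length $T$, and applying the law of large numbers, we get
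\[
\E V(x,y,r)\le g_kT.
\]

Suppose that $r\ge k/2$. Lemma~\ref{lem:chain}(a) gives $\E V(x,y,r)\le C_0\sqrt{rT}-r/2$ for a universal constant $C_0$. We choose $T:=k/(32C_0^2)$, so that this is at most $-r/4$.

Now take $\theta:=\sqrt{(\log k)/k}$. By \eqref{eq:mgf}, for every $x$,
\[
\sum_{y,r}\E e^{\theta V(x,y,r)}
\le e^{\theta^2T/2}\Bigl(k^2e^{\theta g_kT}+\sum_{r\ge0}(2r+1)e^{-\theta r/4}\Bigr)
\le Ck^2e^{\theta^2T/2+\theta g_kT}.
\]
Cut a route on $[0,jT]$ into $j$ blocks. The Brownian increments in different blocks are independent. So the exponential moment of order $\theta$ of the best score on $[0,jT]$ is at most $N$ times the $j$th power of the last bound. By Jensen's inequality, letting $j\to\infty$,
\[
g\le g_k+\frac\theta2+\frac{\log(Ck^2)}{\theta T}\le g_k+C\theta.\qedhere
\]
\end{proof}

We now prove the theorem. We already know that $1\le\gamma_{(k)}\le\gamma$. By Proposition~\ref{prop:order}, we may again assume that $b$ is large. In the Brownian model of the line, subtract $1$ from each $m_i$, measure time in units of $b^2/\tau^2$, and measure scores in units of $b$. The new model satisfies the hypotheses of Lemma~\ref{lem:local}. So there is a segment $I$ of $k$ stations whose Brownian cycle time satisfies $\gB_I\ge1$ and
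\[
\gB\le\gB_I+\frac{C\tau^2}{b}\sqrt{\frac{\log k}{k}} .
\]
By the remark ending the previous subsection, the cycle time of $I$ is at least $\gB_I-K\eps(b)/b$. By Theorem~\ref{thm:brownian}, $\gamma\le\gB+K\eps(b)/b$. These three inequalities give the result. \qed

\subsection{Proof of Theorem~\ref{thm:const}}

In this subsection $m_i=0$, $\sigma_i=1$, and each move costs $1/2$. The bound on $c_\infty-c_N$ follows from Lemma~\ref{lem:local}, applied with $k=N$ to longer and longer lines.

Let $H_d$ be a $d\times d$ matrix from the Gaussian unitary ensemble, with entries of variance $1$, and let $\lambda_d$ be its largest eigenvalue. Recall that $\E\lambda_d\sim2\sqrt d$. We use two further results. First, the maximum of $W$ over the routes on $[0,T]$ that visit the stations $1,2,\dots,d$ once each, in this order, has the law of $\sqrt T\lambda_d$ \cite{Bar,GTW}. Second \cite{HT},
\begin{equation}\label{eq:HT}
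\E\operatorname{Tr}e^{xH_d}=e^{x^2/2}\sum_{k=0}^{d-1}\binom d{k+1}\frac{x^{2k}}{k!}.
\end{equation}

\subsubsection*{Upper bound}
Fix the stations $i_0,\dots,i_r$ of a route and let its times vary. The variables $W(\pi)$ have variance $T$. The covariance of two of them is the time that the two routes spend at the same station. If we give a separate Brownian motion to each of the $r+1$ visits, the variances are unchanged and the covariances can only decrease. By Slepian's lemma, the maximum of $W$ over the times is stochastically dominated by $\sqrt T\lambda_{r+1}$.

There are at most $N2^r$ choices of the stations. Let $V_T$ be the best score on $[0,T]$, and let $\theta>0$ be such that $s:=2e^{-\theta/2}<1$. By \eqref{eq:HT} and the identity $\sum_r\binom{r+1}{k+1}s^r=s^k(1-s)^{-k-2}$,
\[
\E e^{\theta V_T}\le N\sum_{r\ge0}s^r\,\E\operatorname{Tr}e^{\theta\sqrt TH_{r+1}}
=\frac{N}{(1-s)^2}\exp\Bigl(\frac{\theta^2T}{2}\cdot\frac{1+s}{1-s}\Bigr).
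\]
By Jensen's inequality, $c_N\le\frac\theta2\cdot\frac{1+s}{1-s}$. The choice $\theta=2\log9$ gives $s=2/9$ and $c_N\le\frac{11}7\log9$.

\subsubsection*{Lower bound}
We show that the best increasing route can be improved at a positive density of places. The proof is a local modification argument in the spirit of \cite{vdBK}.

Let $T$ be an integer and let $N=4T+2$. Let $\pi^*$ maximize $W$ among the increasing routes on $[0,T]$ from station $1$ to station $4T+1$. Distinct routes of this kind have weights whose difference has positive variance, so $\pi^*$ is almost surely unique (Lemma~2.6 in \cite{KP}). Its expected score is
\[
\sqrt T\,\E\lambda_{4T+1}-2T=(2+o(1))T.
\]

Divide $[0,T]$ into $8T$ slots of length $1/8$, and divide each slot into thirds. Let $\xi(i,k)$ be the largest absolute value of the six increments of $B_i$ and $B_{i+1}$ over the thirds of slot $k$. Choose $R$ such that $\Pp(\xi(i,k)>R)\le2^{-11}$. Define the events
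\[
A_{i,k}:=\{\pi^*\text{ is at station $i$ throughout the interior of slot $k$, and }\xi(i,k)\le R\}.
\]

There are at most $2^{12T}$ nondecreasing sequences $(i_k)_{k\le8T}$ in $\{1,\dots,4T+1\}$, and there are $2^{8T}$ sets of slots. Different slots are independent. So the probability that some such sequence has $\xi(i_k,k)>R$ for $2T$ values of $k$ is at most $2^{20T}2^{-22T}\le1/4$. On the other hand, at least $4T$ slots contain no move of $\pi^*$ in their interior. With probability at least $3/4$, therefore, at least $2T$ of the events $A_{i,k}$ occur, and
\begin{equation}\label{eq:many}
\sum_{i,k}\Pp(A_{i,k})\ge T.
\end{equation}

Let $M:=2R+2$. Let $\varphi$ be the continuous function that vanishes before slot $k$, is constant after it, and is linear on its three thirds with increments $2M$, $-M$ and $2M$. Add $\varphi$ to $B_i$. An increasing route is at station $i$ during a single interval, so its weight rises by at most $3M$. The rise is exactly $3M$ if this interval covers the slot. On $A_{i,k}$, the route $\pi^*$ therefore remains the unique maximizer.

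It follows that the modified Brownian motions belong to the following event $A'_{i,k}$: the maximizer is at station $i$ throughout the interior of slot $k$, and the increment of $B_{i+1}-B_i$ over the middle third is at least $2$. By the Cameron--Martin formula,
\[
\Pp(A'_{i,k})\ge\E\Bigl[\mathbf 1_{A_{i,k}}\exp\Bigl(-\int\varphi'\,dB_i-\frac12\int\varphi'(t)^2\,dt\Bigr)\Bigr]\ge\kappa\,\Pp(A_{i,k}).
\]
The constant $\kappa>0$ is universal, because $\int\varphi'(t)^2dt=216M^2$, and $|\int\varphi'\,dB_i|\le120MR$ on $A_{i,k}$.

On $A'_{i,k}$, we let the route spend the middle third of slot $k$ at station $i+1$. This gains at least $2$ and costs $1$. For each $k$ at most one of the events $A'_{i,k}$ occurs, and the detours in different slots can all be made together. By \eqref{eq:many}, the best route from station $1$ to station $4T+1$ has expected score at least $(2+\kappa+o(1))T$.

By time reversal, the same holds for the best route in the opposite direction. Alternating between the two in successive blocks of length $T$ gives $c_{4T+2}\ge2+\kappa+o(1)$. Hence $c_\infty\ge2+\kappa>2$. \qed

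\begin{thebibliography}{99}\small

\bibitem{Ale} Alexander, K. S. (1997). Approximation of subadditive functions and convergence rates in limiting-shape results. \emph{Ann. Probab.} \textbf{25} 30--55.

\bibitem{BCOQ} Baccelli, F., Cohen, G., Olsder, G. J. and Quadrat, J.-P. (1992). \emph{Synchronization and Linearity}. Wiley.

\bibitem{BS} Baik, J. and Suidan, T. M. (2005). A GUE central limit theorem and universality of directed first and last passage site percolation. \emph{Int. Math. Res. Not.} \textbf{2005} 325--337.

\bibitem{Bar} Baryshnikov, Yu. (2001). GUEs and queues. \emph{Probab. Theory Related Fields} \textbf{119} 256--274.

\bibitem{vdBK} van den Berg, J. and Kesten, H. (1993). Inequalities for the time constant in first-passage percolation. \emph{Ann. Appl. Probab.} \textbf{3} 56--80.

\bibitem{Blu} Blumenfeld, D. E. (1990). A simple formula for estimating throughput of serial production lines with variable processing times and limited buffer capacity. \emph{Int. J. Prod. Res.} \textbf{28} 1163--1182.

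\bibitem{BM} Bodineau, T. and Martin, J. (2005). A universality property for last-passage percolation paths close to the axis. \emph{Electron. Commun. Probab.} \textbf{10} 105--112.

\bibitem{BLM} Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford Univ. Press.

\bibitem{CKM} Carmona, R., Koralov, L. and Molchanov, S. (2001). Asymptotics for the almost sure Lyapunov exponent for the solution of the parabolic Anderson problem. \emph{Random Oper. Stochastic Equations} \textbf{9} 77--86.

\bibitem{CMMT} Conway, R., Maxwell, W., McClain, J. O. and Thomas, L. J. (1988). The role of work-in-process inventory in serial production lines. \emph{Oper. Res.} \textbf{36} 229--241.

\bibitem{CMS} Cranston, M., Mountford, T. S. and Shiga, T. (2002). Lyapunov exponents for the parabolic Anderson model. \emph{Acta Math. Univ. Comenian.} \textbf{71} 163--188.

\bibitem{DD} Dai, J. G. and Dai, W. (1999). A heavy traffic limit theorem for a class of open queueing networks with finite buffers. \emph{Queueing Systems} \textbf{32} 5--40.

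\bibitem{DG} Dallery, Y. and Gershwin, S. B. (1992). Manufacturing flow line systems: A review of models and analytical results. \emph{Queueing Systems} \textbf{12} 3--94.

\bibitem{ELM} Enginarlar, E., Li, J. and Meerkov, S. M. (2005). How lean can lean buffers be? \emph{IIE Trans.} \textbf{37} 333--342.

\bibitem{GW} Glynn, P. W. and Whitt, W. (1991). Departures from many queues in series. \emph{Ann. Appl. Probab.} \textbf{1} 546--572.

\bibitem{GTW} Gravner, J., Tracy, C. A. and Widom, H. (2001). Limit theorems for height fluctuations in a class of discrete space and time growth models. \emph{J. Stat. Phys.} \textbf{102} 1085--1132.

\bibitem{HT} Haagerup, U. and Thorbj{\o}rnsen, S. (2003). Random matrices with complex Gaussian entries. \emph{Expo. Math.} \textbf{21} 293--337.

\bibitem{HB} Hillier, F. S. and Boling, R. W. (1979). On the optimal allocation of work in symmetrically unbalanced production line systems with variable operation times. \emph{Management Sci.} \textbf{25} 721--728.

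\bibitem{HS} Hillier, F. S. and So, K. C. (1995). On the optimal design of tandem queueing systems with finite buffers. \emph{Queueing Systems} \textbf{21} 245--266.

\bibitem{Hunt} Hunt, G. C. (1956). Sequential arrays of waiting lines. \emph{Oper. Res.} \textbf{4} 674--683.

\bibitem{Kes} Kesten, H. (1993). On the speed of convergence in first-passage percolation. \emph{Ann. Appl. Probab.} \textbf{3} 296--338.

\bibitem{KP} Kim, J. and Pollard, D. (1990). Cube root asymptotics. \emph{Ann. Statist.} \textbf{18} 191--219.

\bibitem{LT} Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.

\bibitem{Mar02} Martin, J. B. (2002). Large tandem queueing networks with blocking. \emph{Queueing Systems} \textbf{41} 45--72.

\bibitem{Mar04} Martin, J. B. (2004). Limiting shape for directed percolation models. \emph{Ann. Probab.} \textbf{32} 2908--2937.

\bibitem{Sep} Sepp\"al\"ainen, T. (1999). Existence of hydrodynamics for the totally asymmetric simple $K$-exclusion process. \emph{Ann. Probab.} \textbf{27} 361--415.

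\end{thebibliography}
\end{document}
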